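# The new Big systems of third-order reverse mathematics are independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normann and Sanders identified four new "Big" systems of higher-order reverse mathematics: the enumeration principle, the Baire category theorem, the pigeonhole principle for measure, and the uncountability of ℝ. Each of the first three implies the fourth. The implications among the first three were left open. We prove that no two of them imply the third, even in the presence of quantifier-free countable choice, full induction and all true second-order sentences. We also prove that the four systems remain pairwise inequivalent over $\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}$, and we separate two standard formulations of the uncountability of ℝ.

## 1. Introduction

We work in Kohlenbach's framework [Ko]. The system $\mathsf{ACA}_0^\omega$ is $\mathsf{RCA}_0^\omega+(\exists^2)$. The system $\mathsf Z_2^\omega$ adds, for each $k$, a functional $\mathsf S^2_k$ deciding $\Sigma^1_k$ formulas. The functional $\mathsf S^2=\mathsf S^2_1$ is the Suslin functional. The scheme $\mathsf{QF\text{-}AC}^{0,1}$ is countable choice of reals for quantifier-free formulas with arbitrary parameters.

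Sets are subsets of $[0,1]$, given by characteristic functions. "Closed" has its usual topological meaning, and no code is supplied. A set is *null* if it can be covered by sequences of intervals of arbitrarily small total length. It is *enumerable* if it is contained in the range of a sequence. The four systems are:

- **enum**: the union of a sequence of finite sets is enumerable.
- **BCT**: no sequence of closed nowhere dense sets covers $[0,1]$.
- **PHP**: the union of a sequence of closed null sets is null.
- **NIN$_{\rm alt}$**: no sequence of finite sets covers $[0,1]$.

We also consider three variants:

- **Jordan**: every function of bounded variation is a difference of two non-decreasing functions.
- **cocode$_0$**: every set admitting an injection into ℕ is enumerable.
- **NIN**: there is no injection from $[0,1]$ into ℕ.

In ω-models of $\mathsf{ACA}_0^\omega$ we have enum ⇒ Jordan ⇒ cocode$_0$ ⇒ NIN; see [NS3]. Each of enum, BCT and PHP implies NIN$_{\rm alt}$, which implies NIN.

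### Previous results

Normann and Sanders proved that $\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}$ proves neither BCT [NS1] nor NIN [NS2]. It therefore proves none of the principles above. Many classical theorems are equivalent to one of these principles [NS3, S1, S2, S3]. Sanders and Taranovsky [ST] recently derived cocode$_0$ and NIN from numerical choice principles.

The survey [NS4, Figure 1] marks four implications as open:

$$\text{enum}\to\text{BCT},\qquad \text{BCT}\to\text{enum},\qquad \text{BCT}\to\text{PHP},\qquad \text{PHP}\to\text{BCT}.$$

I know of no earlier separation between any two of the four systems, or between NIN and NIN$_{\rm alt}$.

### New results

Let $\mathsf T$ be $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{0,1}$ together with induction for all formulas and all true sentences of second-order arithmetic. The metatheory is ZFC.

**Theorem 1.** *$\mathsf T$ has ω-models of each of the following:*

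- (a) enum + BCT + ¬PHP;
- (b) BCT + PHP + ¬cocode$_0$;
- (c) enum + PHP + ¬BCT;
- (d) Jordan + cocode$_0$ + ¬NIN$_{\rm alt}$.

Thus all four open implications fail, whether "countable" is defined by injections or by unions of finite sets. Over $\mathsf T$, the only implications among the four systems are the three obvious ones to NIN$_{\rm alt}$.

**Theorem 2.** *$\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}$ has ω-models of each of the following:*

- (a) BCT + ¬PHP;
- (b) BCT + PHP + ¬cocode$_0$;
- (c) NIN$_{\rm alt}$ + ¬BCT;
- (d) NIN + ¬NIN$_{\rm alt}$.

*In particular, the four systems and NIN are pairwise inequivalent over this theory.*

Parts (c) and (d) of Theorem 1 cannot be extended to a base theory containing the Suslin functional.

**Theorem 3.** *$\mathsf{ACA}_0^\omega+(\mathsf S^2)$ proves* cocode$_0$ → BCT.

We do not decide whether enum → PHP or PHP → BCT is provable in $\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}$.

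### Method

Our method has parallels in Hirst and Mummert's analysis of Banach's theorem [HM]. Following Grilliot [Gr], they defeat a continuous functional by running it on one input and then altering the input outside the finite part that was read. On compact spaces, they recover a range from countable dense data by passing to convergent sequences.

Our arguments resemble these two, one type higher. The input is a generic sequence of compact sets, and a computation reads countably many points. Altering the unread part makes one principle fail. Passing to convergent sequences of computations makes the others hold.

## 2. Models from generic sequences of compact sets

Let $M$ be the transitive collapse of a countable elementary submodel of some large $V_\theta$ satisfying enough of ZFC. Its reals satisfy all true second-order sentences. Apart from the generic filter and objects defined from it, all objects belong to $M$, and all notions are computed in $M$. Write $\mathcal N$ for Baire space.

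We use standard descriptive set theory [Ke], including the following two facts.

**(Sel)** Suppose that $R\subseteq Y\times Z$ is analytic and that its projection to $Y$ has positive measure for a Borel probability measure. Then $R$ contains the graph of a continuous function on a compact set of positive measure. This follows from the Jankov–von Neumann and Lusin theorems.

**(KU)** If $Z$ is a nonempty Polish space and $R\subseteq Z^2$ is comeager, there are $z_0,z_1,\dots$ with $z_k\to z_0$ and $(z_k,z_l)\in R$ for all $k\ne l$. To see this, make $R$ symmetric. By Kuratowski–Ulam, comeager many points have comeager sections. Choose each $z_k$ among these points, inside the sections of its predecessors and within $2^{-k}$ of $z_0$.

### Conditions

Let $X$ be a compact metric space. Except in Section 6, $X=[0,1]$. A *configuration* is a sequence $K=(K_n)$ of compact, possibly empty, subsets of $X$. Inclusion of configurations is coordinatewise.

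In each of our forcing notions, a condition $p$ consists of a configuration $K^p$, a nonempty countable set $A^p\subseteq X$, a number $N^p$, and possibly some side data. The relation $q\le p$ always entails

$$
\begin{gathered}
K^q\supseteq K^p,\qquad A^q\supseteq A^p,\qquad N^q\ge N^p,\\
K^q_n=K^p_n\ \text{ for } n<N^p,\qquad K^q_n\cap A^p=K^p_n\cap A^p\ \text{ for all } n.
\end{gathered}\tag{$*$}
$$

Every forcing notion we use satisfies the following two requirements.

**(F1)** For each countable $B\subseteq X$ and each $n$, the conditions with $A^p\supseteq B$ and $N^p>n$ are dense.

**(F2)** Every $p$ has an extension $p_0$ with this property. Whenever $p_0\ge p_1\ge\cdots$ and $N^{p_m}\to\infty$, there is $q\le p$ such that $A^q=\bigcup_m A^{p_m}$ and each $K^q_n$ is the eventual value of $K_n^{p_m}$.

In (F2), $q$ need not extend the $p_m$. However, $K^q$ agrees with $K^{p_m}$ on $A^{p_m}$.

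By (F1), a generic filter $G$ determines a sequence $K^G$ of compact sets, each belonging to $M$.

### Programs

A *program* $\Phi$ consists of finitely many Borel maps $s_1,\dots,s_d,o$. Its inputs and outputs lie in Polish spaces. On input $y$ with oracle $K$, it runs for $d$ rounds.

In round $t$ it queries the sequence
$$(x_i)=s_t(y,b_1,\dots,b_{t-1})\in X^\omega$$
and receives the answer $b_t=\{(i,n):x_i\in K_n\}$. Its output is $\Phi^K(y)=o(y,b_1,\dots,b_d)$.

The queries and the output are Borel functions of $(K,y)$. Programs include all Borel maps. They are closed under composition, pairing, and parallel application of one program to a sequence of inputs.

A condition $p$ *settles* $\Phi$ at $y$ if all queries in the run with oracle $K^p$ lie in $A^p$. Every oracle agreeing with $K^p$ on $A^p$ then gives the same run.

The conditions settling $\Phi$ at countably many given inputs are dense. Indeed, use (F1) to put the first-round queries into $A$. This fixes their answers, and hence the second-round queries. Repeat this $d$ times. Consequently the run with oracle $K^G$ is defined and belongs to $M$. Write $\Phi^G(y)$ for its output.

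**Proposition 4.** *There is an ω-model $\mathfrak M_G$ of $\mathsf T$ whose type 1 objects are the reals of $M$ and whose type 2 objects are the maps $\Phi^G:\mathcal N\to\omega$.*

*Proof.* We use the standard construction of function spaces from admissible parametrizations, as in [HKSY]. Let $\mathcal F$ be the set of maps $\Phi^G:\mathcal N\to\mathcal N$. For each type $\sigma$ we define a set $D_\sigma$ and a family of maps $\mathcal N\to D_\sigma$, called *plots*.

- $D_0=\omega$, and its plots are the maps $\Phi^G:\mathcal N\to\omega$.
- $D_{\sigma\to\tau}$ consists of the functions $f:D_\sigma\to D_\tau$ such that $f\circ\alpha$ is a plot whenever $\alpha$ is.
- A map $\beta:\mathcal N\to D_{\sigma\to\tau}$ is a plot if $y\mapsto\beta(F(y))(\alpha(y))$ is a plot for every $F\in\mathcal F$ and every plot $\alpha$ of type $\sigma$.

By induction, plots include the constants and are closed under precomposition with $\mathcal F$. Give products the componentwise plots. Then evaluation and currying preserve plots. So the structure is extensional and closed under application and λ-abstraction.

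The plots of type 1 are exactly the members of $\mathcal F$. For the nontrivial inclusion, let $\beta$ be such a plot. Then $n^\frown y\mapsto\beta(y)(n)$ is computed by a program. Running it in parallel for all $n$ computes $\beta$. It follows that $D_1$ and $D_2$ are as claimed.

The recursor of $\mathsf{RCA}_0^\omega$ and Feferman's $\mu$ are Borel functions of numbers and reals, so they belong to the structure. A quantifier-free formula with free variables of types 0 and 1 and arbitrary parameters has a characteristic term. It is therefore decided by a program. The functional $\mu$ gives $\mathsf{QF\text{-}AC}^{1,0}$. Full induction holds because this is an ω-model.

For $\mathsf{QF\text{-}AC}^{0,1}$, suppose that $p$ forces $\forall m\,\exists y\ \Phi^G(m,y)=0$. Starting from $p_0$ as in (F2), choose $y_m$ and $p_{m+1}\le p_m$ so that $N^{p_{m+1}}>m$ and $p_{m+1}$ settles $\Phi$ at $(m,y_m)$ with value 0. The condition $q\le p$ from (F2) settles all these runs with value 0. So $q$ forces that the sequence $(y_m)\in M$ is a choice function. ∎

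A sequence of subsets of $[0,1]$ in $\mathfrak M_G$ has the form
$$Y_m=\{y:\Phi^G(y)(m)=1\}$$
for a program $\Phi$ with inputs in $[0,1]$. We keep this notation throughout. A condition *certifies* $y\in Y_m$, or $y\notin Y_m$, if it settles $\Phi$ at $y$ with the corresponding output.

To verify a principle in $\mathfrak M_G$, it suffices to show that every condition forcing its hypothesis has an extension forcing its conclusion.

Call a configuration $K$ *available below $p$* if, for every countable $B$, some $r\le p$ has $K^r=K$ and $A^r\supseteq B$. Put $Y_m(K)=\{y:\Phi^K(y)(m)=1\}$.

**Lemma 5.** *Let $K$ be available below $p$. If $p$ forces that $Y_m$ is closed and null, then $\overline{Y_m(K)}$ is null. The same holds with "nowhere dense" in place of "null". If $K^p$ is available below $p$ for every $p$, then $\mathfrak M_G\models$ BCT.*

*Proof.* Take a countable dense subset of $Y_m(K)$. Let $B$ contain all queries made on these inputs with oracle $K$. The resulting $r\le p$ certifies that these inputs belong to $Y_m$. As $Y_m$ is forced to be closed, $r$ forces $\overline{Y_m(K)}\subseteq Y_m$. This proves the first two assertions.

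Now let $p$ force that all $Y_m$ are closed and nowhere dense. The Baire category theorem in $M$ gives $y\notin\bigcup_mY_m(K^p)$. By availability, some extension of $p$ certifies $y\notin Y_m$ for all $m$. ∎

## 3. A dichotomy

Two conditions $r,r'$ *cohere* if, for all $n$,
$$K_n^{r'}\cap A^r\subseteq K_n^r\quad\text{and}\quad K_n^r\cap A^{r'}\subseteq K_n^{r'}.$$
A condition $s$ is a *union* of conditions $r_k$ if $K^s_n=\bigcup_kK^{r_k}_n$ for all $n$ and $A^s=\bigcup_kA^{r_k}$. If the $r_k$ pairwise cohere, then $K^s$ agrees with $K^{r_k}$ on $A^{r_k}$. In that case $s$ certifies everything that any $r_k$ certifies.

Code conditions as points of a Polish space. Use the Vietoris topology for compact sets, and an enumeration in $X^\omega$ for $A^p$. In this section we assume that the set of codes and the order are analytic. This is immediate for the forcing notions of Sections 4 and 6. We also assume:

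**(F3)** For every $p$ there is $e_0$ with this property. Given $E\subseteq[e_0,\infty)$ and points $x_e\notin A^p$ for $e\in E$, some $q\le p$ has $K^q$ and $A^q$ obtained by adding each $x_e$ to $K^p_e$ and to $A^p$.

A *record below $p$* is a tuple $(r^0,r^1,m,y)$ with $r^0,r^1\le p$, $m\in\omega$ and $y\in[0,1]$. Two records cohere if each condition of the first coheres with each condition of the second.

**Lemma 6.** *For every analytic set $\mathcal R$ of records below $p$, one of the following holds.*

1. *There are $q\le p$ and a countable set $B$ such that every record in $\mathcal R$ below $q$ has $y\in B$.*
2. *$\mathcal R$ contains pairwise coherent records $\zeta_0,\zeta_1,\dots$ with the same $m$, with distinct $y$'s, and with $\zeta_k\to\zeta_0$.*

*Proof.* Assume $\mathcal R\neq\emptyset$. Let $z\mapsto(r^0(z),r^1(z),m(z),y(z))$ be a continuous surjection from $\mathcal N$ onto $\mathcal R$. Write $K^u(z)$ for the configuration of $r^u(z)$, and $(a^u_i(z))_i$ for the enumeration of its countable set. Fix a base $(U_k)$ of $\mathcal N$ and an injection $e:\omega^2\to[e_0,\infty)$ with $e(k,n)>n$.

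Start with $Z=\mathcal N$, $K=K^p$, $A=A^p$ and $B=\emptyset$. As long as possible, apply one of the following rules to some $U_k$ that meets $Z$.

- **Rule (a).** If $y$ is constant on $U_k\cap Z$, put its value into $B$ and delete $U_k$ from $Z$.
- **Rule (b).** Suppose there are $x,n,u$ such that, for every $z\in U_k\cap Z$, the point $x$ belongs to exactly one of $K_n$ and $K^u_n(z)$. If $x\notin A$, add it to $A$ and to $K_{e(k,n)}$. In either case, delete $U_k$ from $Z$.

At limit stages, intersect the sets $Z$ and take unions of the other data.

Each $k$ is used at most once. So the process stops at a countable stage, and each coordinate of $K$ receives at most one new point. By (F3), the final $K$ and $A$ are those of a condition $q\le p$.

The disagreement in rule (b) is permanent, because $e(k,n)\ne n$ and only points outside the current $A$ are ever added. Hence a point deleted by rule (b) does not represent a record below $q$. If the final $Z$ is empty, alternative 1 follows.

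Otherwise $Z$ is a nonempty closed set to which neither rule applies. For fixed $i,n,u,v$, consider
$$\{(z,z')\in Z^2: a_i^v(z)\in K_n^u(z')\setminus K_n^v(z)\}.$$
This is the intersection of a closed set and an open set. If it is nonmeager, it contains a nonempty relatively open rectangle $U\times U'$. Choose $z^*\in U$ and put $x=a_i^v(z^*)$. Then $x\in K_n^u(z')$ throughout $U'$, while $x\notin K_n^v(z)$ for all $z$ near $z^*$. If $x\notin K_n$, rule (b) applies inside $U'$. If $x\in K_n$, it applies near $z^*$. Both are impossible.

So comeager many pairs in $Z^2$ represent coherent records. Since rule (a) does not apply, the closed set of pairs with $y(z)=y(z')$ is nowhere dense. Apply (KU) inside a nonempty open subset of $Z$ on which $m$ is constant. This gives alternative 2. ∎

To use alternative 2 we need one more property.

**(F4)** Every $p$ has an extension $p'$ with this property. Suppose that $r_0,r_1,\dots$ and $r_\infty$ extend $p'$, that $r_k\to r_\infty$, and that $K^{r_\infty}\subseteq K^{r_0}$. Then, after thinning $r_1,r_2,\dots$ to a subsequence, the $r_k$ with $k<\omega$ have a union $s\le p$.

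In this situation $\bigcup_kK_n^{r_k}$ is automatically compact. Indeed, a limit of points taken from $K_n^{r_k}$ with $k\to\infty$ lies in $K_n^{r_\infty}\subseteq K_n^{r_0}$.

**Proposition 7.** *If* (F4) *also holds, then $\mathfrak M_G\models$ enum.*

*Proof.* Let $p$ force that every $Y_m$ is finite, and take $p'$ from (F4). Apply Lemma 6 to the records $(r,r,m,y)$ below $p'$ in which $r$ certifies $y\in Y_m$.

Under alternative 2, (F4) gives an extension of $p$ certifying infinitely many members of one $Y_m$. This is impossible, so alternative 1 holds. Every member of $Y_m$ is certified by a condition in the generic filter. Hence $q$ forces $\bigcup_mY_m\subseteq B$. ∎

The next lemma says that a closed set computed from $K^G$ depends monotonically on the oracle, apart from countably many points.

**Lemma 8.** *Assume* (F4)*, and let $p$ force that every $Y_m$ is closed. There are $q\le p$ and a countable set $B$ with the following property. If $r,r'\le q$, $K^r\subseteq K^{r'}$, $y\notin B$, and $r$ certifies $y\in Y_m$, then $r'$ does not certify $y\notin Y_m$.*

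*Proof.* Take $p'$ from (F4). Apply Lemma 6 to the records $(r^0,r^1,m,y)$ below $p'$ such that $K^{r^0}\subseteq K^{r^1}$, $r^0$ certifies $y\in Y_m$, and $r^1$ certifies $y\notin Y_m$. Alternative 1 is the desired conclusion.

Suppose alternative 2 gives records $(r^0_k,r^1_k,m,y_k)$. Apply (F4) to the pairwise coherent conditions $r^1_0,r^0_1,r^0_2,\dots$, whose limit is $r^0_0$. Their union certifies $y_0\notin Y_m$. It also certifies $y_k\in Y_m$ along a sequence converging to $y_0$. This contradicts closedness. ∎

## 4. Null sets and finite sets

Consider three forcing notions without side data, ordered by $(*)$.

- $\mathbb P_{\rm null}$ consists of the triples $(K,A,N)$ in which every $K_n$ is null.
- $\mathbb P_{\rm cov}$ consists of the members of $\mathbb P_{\rm null}$ with $A\subseteq\bigcup_nK_n$.
- $\mathbb P_{\rm fin}$ consists of the members of $\mathbb P_{\rm cov}$ in which every $K_n$ is finite.

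All three satisfy (F3) with $e_0=N^p$. Since $N$ can be increased freely, (F1) follows. They satisfy (F2) with $p_0=p$ and $N^q=N^p$. The first two satisfy (F4) with $p'=p$, since the unions there are compact and null. For the last two, (F1) shows that the sets $K_n^G$ cover the unit interval of $\mathfrak M_G$.

**Proof of Theorem 1(a).** Force with $\mathbb P_{\rm null}$. Proposition 7 gives enum. We may enlarge $A^p$ without changing $K^p$, so Lemma 5 gives BCT.

Each $K_n^G$ is closed and null in $\mathfrak M_G$. Given $p$ and a sequence of intervals of total length less than 1, choose a point outside these intervals and outside $A^p$. By (F3), it can be added to some $K_n$. By density, no such sequence of intervals covers $\bigcup_nK_n^G$. So PHP fails. ∎

**Proof of Theorem 1(d).** Force with $\mathbb P_{\rm fin}$. The sets $K_n^G$ refute NIN$_{\rm alt}$.

Suppose that $p$ forces $|Y_m|\le w(m)$ for all $m$, where $w\in\mathcal N$. Apply Lemma 6 to the records $(r,r,m,y)$ below $p$ in which $r$ certifies $y\in Y_m$. Finitely many extensions of $p$ always have a union below $p$. Alternative 2 would therefore give an extension certifying $w(m)+1$ members of $Y_m$. So alternative 1 holds, and an extension of $p$ forces that $\bigcup_mY_m$ is enumerable.

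Taking $w=1$ gives cocode$_0$. Jordan follows by the usual argument, which we recall. Let $f\in\mathfrak M_G$ have variation at most $V$. Its one-sided limits along the rationals are computable from $\exists^2$ and $f$. At most $2^mV$ points $x$ have $f(x)$ at distance more than $2^{-m}$ from one of these limits. Hence some sequence lists all these points, for all $m$, together with the rationals.

At every other point, $f$ is the limit of its values at nearby rationals. So the variation $v(x)$ of $f$ on $[0,x]$ is the supremum over partitions whose interior points are in this sequence. Thus $v\in\mathfrak M_G$, and $f=v-(v-f)$ is a Jordan decomposition. ∎

## 5. Category and measure without enumeration

We prove Theorem 1(b), using a fusion argument of Sacks–Silver type.

A condition of $\mathbb S$ is a tuple $(K,A,N,(C_n)_{n\in D})$ such that:

- every $K_n$ has at most one point;
- $D\subseteq[N,\infty)$ is infinite;
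- for $n\in D$, $K_n=\emptyset$ and $C_n$ is a Cantor set disjoint from $A$.

We let $q\le p$ if $(*)$ holds and:

- $D^q\subseteq D^p$, and $C_n^q\subseteq C_n^p$ for $n\in D^q$;
- $K_n^q\subseteq C_n^p$ for $n\in D^p$, and $K_n^q=K_n^p$ for $n\notin D^p$.

Every Cantor set has a Cantor subset avoiding a given countable set. Hence $K^p$ is available below $p$. Removing finitely many elements of $D$ lets us increase $N$, so (F1) holds.

For (F2), split $D^p$ into infinite sets $D_0,D_1$, and let $p_0$ retain only $D_0$. The limit configuration has $K_n=\emptyset$ for $n\in D_1$. Let $N^q=N^p$ and $D^q=D_1$, and shrink the sets $C^p_n$ for $n\in D_1$ to avoid $A^q$.

By Lemma 5, BCT holds in $\mathfrak M_G$.

**Failure of cocode$_0$.** The map sending $x$ to the least $n$ with $x\in K_n^G$ is injective on $\bigcup_nK_n^G$. Given $p$ and a countable set $B$, choose $n\in D^p$ and $x\in C^p_n\setminus B$. Put $K_n=\{x\}$ and remove $n$ from $D$. By density, $\bigcup_nK_n^G$ is not enumerable.

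**PHP holds.** Let $p$ force that all $Y_m$ are closed and null. Split $D^p$ into infinite sets $D_0,D_1$, and put
$$\mathcal U=\prod_{n\in D_0}(C^p_n\cup\{\star\}),$$
where $\star$ is an isolated point. For $u\in\mathcal U$, obtain $K(u)$ from $K^p$ by setting $K_n=\{u_n\}$ whenever $n\in D_0$ and $u_n\ne\star$.

Since $D_1$ is untouched, $K(u)$ is available below $p$. By Lemma 5, each $Y_m(K(u))$ has null closure.

Let $V$ range over finite unions of rational open intervals, and let $|V|$ denote length. Put
$$E_{k,V}=\{u:Y_m(K(u))\subseteq V\text{ for all }m\le k\}.$$
For fixed $k$ and $\varepsilon>0$, the sets $E_{k,V}$ with $|V|<\varepsilon$ cover $\mathcal U$. They are coanalytic, so they have the Baire property. Choose open sets $O_{k,V}$ and dense open sets $H_k$ such that every $E_{k,V}$ agrees with $O_{k,V}$ on $\bigcap_lH_l$. Then $\bigcup_{|V|<\varepsilon}O_{k,V}$ is dense.

In each factor of $\mathcal U$ we maintain finitely many disjoint nonempty clopen *pieces*. Initially each factor is its own only piece. At each stage this remains true for all but finitely many factors. A *cell* is a product of one piece from each factor. Stage $k$ has three steps.

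1. Choose an untouched coordinate $n$ and declare it *active*. Give it the two pieces $\{\star\}$ and $C_n^p$.
2. At every active coordinate, replace each piece other than $\{\star\}$ by two disjoint nonempty clopen subsets of diameter less than $2^{-k}$.
3. Let $R$ be the number of cells, and treat the cells in turn. The current cell contains a nonempty basic clopen box inside $H_k\cap O_{k,V}$ for some $V$ with $|V|<2^{-k}/R$. Shrink its pieces to the sides of this box. The other cells can only shrink.

Let $V_k$ be the union of the sets $V$ chosen at stage $k$. Then $|V_k|<2^{-k}$.

Let $Q_n$ be the set of points of the $n$th factor that lie in a piece at every stage. It is nonempty. For active $n$ it consists of $\star$ and a Cantor set. Every $u\in\prod_nQ_n$ lies in all $H_k$, so $Y_m(K(u))\subseteq V_k$ for all $k\ge m$.

Define $q\le p$ as follows. Let $D^q$ be the set of active coordinates, with $C_n^q=Q_n\setminus\{\star\}$. For every other $n\in D_0$, choose $u_n\in Q_n$ and fix $K_n^q$ accordingly. Leave the remaining data unchanged.

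Every $r\le q$ has $K^r=K(u)$ for some $u\in\prod_nQ_n$. Hence $q$ forces $\bigcup_mY_m$ to lie in the null set $\bigcup_m\bigcap_{k\ge m}V_k$. This proves Theorem 1(b). ∎

## 6. Enumeration and measure without category

We prove Theorem 1(c). The side data are in the style of creature forcing [RS].

### The forcing

Let $t_0(j)=j$ and $t_{k+1}(j)=2^{t_k(j)}$. A sequence $(a_j)$ is *huge* if, for every $k$, we have $a_j\ge t_k(j)$ for all large $j$.

Partition ω into consecutive nonempty finite blocks $I_j$ with $(|I_j|)$ huge. For $i\in I_j$ let $\Sigma_i=\{0,\dots,j+1\}$, and put $X=\prod_i\Sigma_i$.

A *slalom* is a function $g$ with $g(i)\subsetneq\Sigma_i$ for all $i$. Slaloms are ordered by pointwise inclusion. Put
$$W_n(g)=\{x\in X:\ \forall j\ge n\ \exists i\in I_j\ \ x(i)\in g(i)\}.$$
This set is compact and increases with $g$. It is nowhere dense, because any finite initial segment can be extended to avoid $g$ on an entire later block.

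A condition of $\mathbb L$ is a tuple $(K,A,N,g,c)$ such that:

- $g$ is a slalom, $c\in\mathcal N$, and $|g(i)|\le c(i)<|\Sigma_i|$ for all $i$;
- $K_n\subseteq W_n(g)$ for all $n$, and $A\subseteq\bigcup_nK_n$;
- there are sets $T_j\subseteq I_j$ with $(|T_j|)$ huge, and natural numbers $d_j\to\infty$, such that $c(i)-|g(i)|\ge d_j$ for $i\in T_j$.

We call $(T,d)$ a *witness* for the condition. We let $q\le p$ if $(*)$ holds, $g^q\supseteq g^p$ and $c^q\le c^p$.

Conditions exist. Take $g(i)=\{0\}$ and $c(i)=|\Sigma_i|-1$, and let $A$ and every $K_n$ consist of the zero sequence.

Fix a condition $p$ with witness $(T,d)$. Suppose that $S_j\subseteq T_j$ with $(|S_j|)$ huge, and that $a_j\le d_j$ with $a_j\to\infty$. Write $p[S,a]$ for the extension of $p$ obtained by lowering $c(i)$ to $|g^p(i)|+a_j$ on each $S_j$, and to $|g^p(i)|$ elsewhere.

**Lemma 9.** *$\mathbb L$ satisfies* (F1)–(F4).

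*Proof.* For (F3), choose $e_0\ge N^p$ so that $d_j\ge1$ and $|T_j|>j$ for $j\ge e_0$. Choose distinct positions $i(e,j)\in T_j$ for $e_0\le e\le j$. Given the points $x_e$, add the value of $x_e$ at $i(e,j)$ to the slalom at that position. Then $x_e\in W_e(g)$ for the new slalom $g$. Each set $g(i)$ gains at most one element, so we obtain a condition. Property (F1) follows.

For (F2), take $p_0=p[T,\lfloor d/2\rfloor]$. Given the decreasing sequence, put $g^q=\bigcup_mg^{p_m}$, $c^q=c^p$ and $N^q=N^p$. Then $c^q(i)-|g^q(i)|\ge d_j/2$ on $T_j$, so $q$ is a condition below $p$.

For (F4), take $p'=p[T,\lfloor\sqrt d/2\rfloor]$. Thin the sequence so that, for each $k\ge1$, the slalom $g^{r_k}$ agrees with $g^{r_\infty}$ on the finitely many blocks with $\sqrt{d_j}<k+2$.

If $d_j<4$, all these slaloms equal $g^p$ on $I_j$. If $d_j\ge4$, at most $\sqrt{d_j}-2$ indices $k\ge1$ satisfy $k+2\le\sqrt{d_j}$. So the slaloms $g^{r_k}$ with $k<\omega$ have at most $\sqrt{d_j}$ different restrictions to $I_j$. Each adds at most $\sqrt{d_j}/2$ elements at a position of $T_j$, and none elsewhere in $I_j$.

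Thus $g^s=\bigcup_kg^{r_k}$ adds at most $d_j/2$ elements at each position of $T_j$. With $c^s=c^p$ and $N^s=N^p$, this gives the required union $s\le p$. ∎

By Proposition 7, enum holds in $\mathfrak M_G$.

**Failure of BCT.** The compact nowhere dense sets $K_n^G$ cover $X$. Consider the Cantor series map
$$\pi(x)=\sum_i\frac{x(i)}{|\Sigma_0|\cdots|\Sigma_i|}.$$
It is a continuous surjection onto $[0,1]$ with fibres of size at most two. It maps each cylinder onto an interval whose interior points have no preimages outside the cylinder. So the sets $\pi[K_n^G]$ are closed and nowhere dense, and they cover $[0,1]$. A program computes this sequence of sets by querying the preimages of its input. Hence BCT fails.

### Verification of PHP

Let $p$ force that all $Y_m$ are closed and null. Take $q\le p$ and $B$ from Lemma 8. Put $g=g^q$, and let $(T,d)$ be a witness for $q$.

Let $\mathcal H$ be the set of slaloms $h\supseteq g$ that add at most $d_j/2$ elements at each position of $T_j$, and none outside $\bigcup_jT_j$. This is a product of finite sets. Let $\nu$ be the product of the uniform measures on them. For $h\in\mathcal H$ define
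$$Z(h)=\{y\notin B:\ \text{some } r\le q \text{ with } g^r\subseteq h \text{ certifies } y\in Y_m\text{ for some }m\}.$$
The relation $y\in Z(h)$ is analytic, and $Z(h)$ increases with $h$.

**Lemma 10.** *Each $Z(h)$ is null.*

*Proof.* Otherwise (Sel) gives a number $m$, a compact set $C$ of positive measure disjoint from $B$, and a continuous map $y\mapsto r_y$ on $C$. Here $r_y\le q$, $g^{r_y}\subseteq h$, and $r_y$ certifies $y\in Y_m$.

Put $L_n=\bigcup_{y\in C}K_n^{r_y}$. This is compact, being the union of a compact family of compact sets. It lies in $W_n(h)$. It contains $K_n^q$, agrees with it on $A^q$, and equals it if $n<N^q$. So $(L,A^q,N^q,h,c^q)$ is a condition below $q$.

Extend this condition to some $r'$ that settles $\Phi$ on a countable dense subset $C_0$ of $C$. For $y\in C_0$ we have $K^{r_y}\subseteq L\subseteq K^{r'}$. By Lemma 8, $r'$ certifies $y\in Y_m$. As $Y_m$ is forced to be closed, $r'$ forces $C\subseteq Y_m$. This contradicts the fact that $Y_m$ is forced to be null. ∎

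We now restrict the possible slaloms so that one null set contains all the corresponding sets $Z(h)$. The proof uses the second moment method, as in percolation on trees [Ly].

**Lemma 11.** *There are sets $S_j\subseteq T_j$ with $(|S_j|)$ huge such that*
$$\bigcup\Big\{Z(h):h\in\mathcal H,\ h=g\text{ outside }\textstyle\bigcup_jS_j\Big\}$$
*is null.*

*Proof.* For large $j$ put
$$s_j=\Big\lfloor\sqrt{\log_2|T_j|}\Big\rfloor,\qquad b_j=2^{(j+2)s_j},\qquad L_j=2^jb_j.$$
The sequence $(s_j)$ is huge. So there is $j_0$ such that $L_js_j\le2^{s_j^2}\le|T_j|$ for all $j\ge j_0$. For these $j$, choose disjoint sets $S_{j,a}\subseteq T_j$ of size $s_j$, indexed by $a<L_j$. Members of $\mathcal H$ have at most $b_j$ different restrictions to each $S_{j,a}$.

Give $\Lambda=\prod_{j\ge j_0}\{0,\dots,L_j-1\}$ the uniform product measure $\lambda$. For $l\in\Lambda$, let $\mathcal H_l$ consist of those $h\in\mathcal H$ that equal $g$ outside $\bigcup_jS_{j,l_j}$. Put $Z_l=\bigcup_{h\in\mathcal H_l}Z(h)$. It suffices to find one $l$ for which $Z_l$ is null.

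We claim that, for every $y$,
$$\lambda\{l:y\in Z_l\}>0\quad\Longrightarrow\quad\nu\{h:y\in Z(h)\}>0.\tag{$\dagger$}$$
Grant this for the moment. By Lemma 10 and Fubini's theorem, the right side fails for almost every $y$. So does the left side. By Fubini again, $Z_l$ is null for almost every $l$.

To prove $(\dagger)$, assume its left side. By (Sel), there are a compact set $D\subseteq\Lambda$ of measure $\delta>0$ and a continuous map $l\mapsto h_l\in\mathcal H_l$ on $D$ with $y\in Z(h_l)$.

For $l\in D$, let $E_{j,l}$ be the event that $h\in\mathcal H$ agrees with $h_l$ on $S_{j,l_j}$. Then $\nu(E_{j,l})\ge1/b_j$. Define
$$\xi_{j,l}=\frac{\mathbf 1_{E_{j,l}}}{\nu(E_{j,l})},\qquad F_J=\int_D\ \prod_{j=j_0}^J\xi_{j,l}\ d\lambda(l).$$
Different blocks are independent under $\nu$, so $\mathbb E F_J=\delta$.

If $l_j\ne l'_j$, the events $E_{j,l}$ and $E_{j,l'}$ concern disjoint sets of positions, so $\mathbb E(\xi_{j,l}\xi_{j,l'})=1$. If $l_j=l'_j$, this expectation is at most $b_j$. Integrating these bounds over $\Lambda^2$ gives
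$$\mathbb E F_J^2\le\prod_{j=j_0}^J\Big(1+\frac{b_j}{L_j}\Big)\le\prod_{j\ge0}(1+2^{-j})<8.$$
By Cauchy–Schwarz, $\nu(F_J>0)\ge\delta^2/8$.

Put
$$D_J(h)=\{l\in D:h\in E_{j,l}\text{ for } j_0\le j\le J\}.$$
These sets are compact and decrease with $J$. Moreover, $D_J(h)$ is nonempty whenever $F_J(h)>0$. Hence, with probability at least $\delta^2/8$, all $D_J(h)$ are nonempty.

For such an $h$, choose $l\in\bigcap_JD_J(h)$. On $\bigcup_jS_{j,l_j}$ we have $h=h_l$, and elsewhere $h\supseteq g=h_l$. Therefore $y\in Z(h_l)\subseteq Z(h)$. This proves $(\dagger)$. ∎

Take $S$ from Lemma 11 and put $q^*=q[S,\lfloor d/2\rfloor]$. Every $r\le q^*$ has $g^r\in\mathcal H$, and $g^r=g$ outside $\bigcup_jS_j$. So $q^*$ forces $\bigcup_mY_m$ to lie in the union of $B$ and the null set of Lemma 11. Thus PHP holds, and Theorem 1 is proved. ∎

## 7. Stronger base theories

### Proof of Theorem 2

Shelah [Sh] proved, by forcing and without large cardinals, that ZFC is consistent with the statement that every projective set has the Baire property. We now let $M$ be a countable transitive model of this statement and enough of ZFC.

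Allow programs to use projective maps instead of Borel maps. Section 2 goes through unchanged, except for the assertion about true second-order sentences. Each $\mathsf S_k^2$ is projective, so $\mathfrak M_G\models\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}$.

The proofs of BCT and ¬PHP for $\mathbb P_{\rm null}$ did not use that programs are Borel. This gives (a). Section 5 used Borel programs only to obtain the Baire property of the sets $E_{k,V}$, which are now projective. This gives (b).

For (c) and (d), force with $\mathbb P_{\rm cov}$ and $\mathbb P_{\rm fin}$ respectively. The sets $K_n^G$ refute BCT in the first case and NIN$_{\rm alt}$ in the second. The following lemma replaces Lemma 6.

**Lemma 12.** *In either forcing, let $p$ be a condition and $\Phi$ a program from $[0,1]$ to ω. There are distinct points $y_k$ and pairwise coherent conditions $r_k\le p$ such that $r_k\to r_0$ and each $r_k$ settles $\Phi$ at $y_k$ with the same output.*

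*Proof.* Let $\Phi$ have $d$ rounds. For $t\le d$ we construct a Baire measurable map $y\mapsto r^t_y=(K^{t,y},A^{t,y},N^p)\le p$ and a countable set $B_t$. For comeager many $y$ we require:

1. $A^{t,y}$ contains $B_t$ and all queries in the first $t$ rounds on input $y$ with oracle $K^{t,y}$.
2. $K_n^{t,y}\setminus K_n^p\subseteq A^{t,y}$, and $K_n^{t,y}\cap B_t$ does not depend on $y$.

We also require:

3. Each $x\notin B_t$ belongs to $A^{t,y}$ for only meager many $y$.

Start with $r_y^0=p$ and $B_0=A^p$. Given stage $t$, let $f_i(y)$ be the queries in round $t+1$. On a comeager set they agree with projective functions, so they are Baire measurable.

Let $B'$ consist of those $x\notin B_t$ for which some $f_i^{-1}(x)$ is nonmeager. A disjoint family of nonmeager sets with the Baire property is countable, so $B'$ is countable. List it without repetition as $(x_i)$. By requirement 3, $B'\cap A^{t,y}=\emptyset$ for comeager many $y$.

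For these $y$, add $x_i$ to coordinate $N^p+2i$. Add $f_i(y)$ to coordinate $N^p+2i+1$, unless it lies in $A^{t,y}\cup B'$. Put all added points into the countable set. This defines $r_y^{t+1}\le r_y^t$. For the other $y$ use $p$. Requirements 1–3 hold with $B_{t+1}=B_t\cup B'$.

By requirement 3 and Kuratowski–Ulam, $A^{d,y}\cap A^{d,y'}=B_d$ for comeager many pairs $(y,y')$. By requirement 2, comeager many pairs of conditions $r_y^d,r_{y'}^d$ therefore cohere.

Restrict to a dense $G_\delta$ set on which requirements 1 and 2 hold and on which $r_y^d$ and its output depend continuously on $y$. Apply (KU) in a nonempty open part where the output is constant, excluding the diagonal. ∎

In $\mathbb P_{\rm cov}$, (F4) with $p'=p$ and $r_\infty=r_0$ gives an extension of $p$ forcing that $\Phi^G$ has an infinite fibre. A covering of $[0,1]$ by a sequence of finite sets would give a finite-to-one map into ω. So NIN$_{\rm alt}$ holds.

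In $\mathbb P_{\rm fin}$, a union of $r_0$ and $r_1$ forces that $\Phi^G$ is not injective. So NIN holds. This proves Theorem 2. ∎

### Proof of Theorem 3

The ingredients are known. Normann and Sanders obtained realisers for BCT by non-monotone induction [NS1]. They also used singleton search together with $\mathsf S^2$ to simulate transfinite computations [NS5]. We combine these ideas with Zermelo's well-ordering argument.

Suppose that closed nowhere dense sets $C_n$ cover $[0,1]$. Let $(J_k)$ list the rational open intervals of $[0,1]$, in the relative topology. Call a pair $(n,k)$ *good* if $J_k$ meets $C_n$.

For $S\subseteq\omega^2$ put $U_n(S)=\bigcup\{J_k:(n,k)\notin S\}$. If all members of $S$ are good, then $U_n(S)$ contains the complement of $C_n$ and is dense. These open sets have codes. So the nested interval construction gives, using $\mu$, a total functional $S\mapsto x(S)\in[0,1]$ such that $x(S)\in\bigcap_nU_n(S)$ whenever all members of $S$ are good.

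Define $\gamma(S)=(n,k)$ as follows. Let $n$ be least with $x(S)\in C_n$. Let $k$ be least with $x(S)\in J_k$ and $(n,k)\notin S$. If there is no such $k$, take the least $k$ with $x(S)\in J_k$. Every value of $\gamma$ is good. If all members of $S$ are good, then $\gamma(S)\notin S$.

A *chain* is a well-ordering $\preceq$ of a subset of $\omega^2$ in which every element $a$ equals $\gamma(\{b:b\prec a\})$. Of any two chains, one is an initial segment of the other. Otherwise, let $I$ be their largest common initial segment, which is arithmetically definable. Then $\gamma(I)$ is the next element of both, a contradiction.

Using $\mathsf S^2$, the chains with a last element form a subset of Cantor space, which we embed in $[0,1]$. The last-element map is injective on this set. By cocode$_0$, we can list its members.

Their union is a chain, and its field $S$ consists of good pairs. Appending $\gamma(S)$ gives a chain with a last element that is missing from the list. This contradiction proves BCT. ∎
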